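\documentclass[11pt]{article}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ecc}{\mathsf{ecc}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\T}{\mathcal{T}}

\title{Computing Diameter\texttt{+}6 in $\Ot(n^{3/2})$ Time for Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The diameter of a unit-disk graph can be computed in truly subquadratic time, but only barely:
the $+1$-approximation of Chang, Gao, and Le and the later exact algorithm of Chan et al.\ both
have exponent $2-1/18$. For planar graphs, the exponent was recently lowered to $3/2$.

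We show that exponent $3/2$ can be reached for geometric intersection graphs at the price of a
constant additive error. We give a randomized algorithm that computes the diameter of the
intersection graph of $n$ disks, of arbitrary radii, up to an additive error of $6$ in
$\Ot(n^{3/2})$ time. The algorithm applies to pseudo-disks, and to all other
constant-complexity objects of near-linear union complexity, where it takes $\Ot(n^{3/2})$ time
plus the time of $\Ot(\sqrt n)$ breadth-first searches.

The algorithm does not use VC-dimension. It rests on two topological facts. First,
polylogarithmically many \emph{hubs} per vertex suffice to connect all pairs of vertices by
walks that exceed the diameter by at most $3$. Second, the objects that are unusually far from
a given source can be located by computing the \emph{parity} of a sum of winding numbers.
We also compute all eccentricities up to an additive error $O(1/\eps)$ in
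$\Ot(n^{3/2+\eps})$ time.
\end{abstract}

\section{Introduction}

The \emph{intersection graph} of a set $V$ of $n$ objects in the plane has vertex set $V$ and an
unweighted edge between every two objects that meet. If the objects are disks it is a
\emph{disk graph}, and if they are congruent disks it is a \emph{unit-disk graph}. Such a graph
can have $\Theta(n^2)$ edges. Still, a breadth-first search (BFS) takes $\Ot(n)$
time\footnote{The notation $\Ot$ hides factors polylogarithmic in $n$.} in unit-disk
graphs~\cite{CJ15} and in disk graphs~\cite{Klo23,KKSS23}, so the diameter can be found in
$\Ot(n^2)$ time.

For several shapes, including unit segments and congruent equilateral triangles, the Orthogonal
Vectors Conjecture rules out a truly subquadratic exact algorithm~\cite{BKK22}. For unit disks,
Chang, Gao, and Le~\cite{CGL24} gave a $+1$-approximation in $\Ot(n^{2-1/18})$ time. Here a
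\emph{$+\beta$-approximation} of a number $\Delta$ is a number in $[\Delta,\Delta+\beta]$.
De Berg, Jansen, and Lamme~\cite{BJL26} carried this approach over to pseudo-disk graphs. Chan,
Chang, Gao, Kisfaludi-Bak, Le, and Zheng~\cite{CCG25} computed the exact diameter of a
unit-disk graph in $n^{2-1/18+o(1)}$ time.

These results break the quadratic barrier, but by a small margin. The model for this line of
work is the class of planar graphs, where the exponent has gone from $11/6$~\cite{Cab19} to
$5/3$~\cite{GKM21} and recently to $3/2$~\cite{ZP26}. The last bound is the cost of running one
BFS from each vertex of a planar separator. Intersection graphs have separators of a similar
kind, so one may hope for the same bound.

\begin{question}\label{q:unit}
Is there a constant $\beta$ such that a $+\beta$-approximation of the diameter of a unit-disk
graph can be computed in $\Ot(n^{3/2})$ time?
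\end{question}

The algorithms of~\cite{CGL24} need objects of similar size, and those of~\cite{CCG25} need data
structures designed for one shape. It would be better to have a method that depends on neither.

\begin{question}\label{q:general}
Does the same bound hold for disks of arbitrary radii? More generally, do $\Ot(\sqrt n)$
breadth-first searches suffice for pseudo-disks?
\end{question}

\subsection{Main Results}

We answer both questions positively. Our algorithms are Monte Carlo, and all guarantees hold
with high probability.

\begin{theorem}\label{thm:disks}
Given $n$ disks of arbitrary radii, we can compute a $+6$-approximation of the diameter of their
intersection graph in $\Ot(n^{3/2})$ time.
\end{theorem}

The only geometric property we use is \emph{near-linear union complexity}: the boundary of the
union of any $m$ of the objects has $\Ot(m)$ vertices. This holds for pseudo-disks, and hence for
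disks~\cite{KLPS86}, and also for fat triangles~\cite{MPSSW94}. Let $B(m)$ bound the time to
compute a BFS tree in the intersection graph of any $m$ of the objects, where $B(m)/m$ is
nondecreasing.

\begin{theorem}\label{thm:general}
Given $n$ constant-complexity objects of near-linear union complexity, we can compute a
$+6$-approximation of the diameter of their intersection graph in
$\Ot(n^{3/2}+\sqrt n\,B(n))$ time.
\end{theorem}

Theorem~\ref{thm:disks} follows because $B(n)=\Ot(n)$ for disks~\cite{Klo23,KKSS23}. The same
holds for the similar-size fat pseudo-disks of~\cite{CGL24}. For arbitrary pseudo-disks one can
plug in the shortest-path algorithm of~\cite{BJL26}. The \emph{eccentricity} of a vertex $v$ is
$\ecc(v)=\max_u d(u,v)$. With slightly more time we approximate all eccentricities, and thus
the radius.

\begin{theorem}\label{thm:ecc}
In the setting of Theorem~\ref{thm:general}, for every fixed $\eps\in(0,1]$ we can compute a
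$+O(1/\eps)$-approximation of every eccentricity in $\Ot(n^{3/2+\eps}+\sqrt n\,B(n))$ time.
\end{theorem}

Our error is larger than the error $1$ of~\cite{CGL24}, and we do not improve the time for the
exact problem. However, a constant error does not make the problem easier than its planar
counterpart. Take an unweighted planar graph of diameter $\Delta$, replace each edge by a path of
length $7$, and attach a path of length $7$ to each original vertex. The new graph has diameter
$7(\Delta+2)$, and thickening a straight-line drawing represents it by polygons of linear union
complexity. So Theorem~\ref{thm:general} includes an exact $\Ot(n^{3/2})$-time algorithm for
unweighted planar graphs, matching the best published bound~\cite{ZP26}.

\subsection{Technical Ideas}

We run a BFS from each object of a random sample $R$ of size $\sqrt n$. Call $v$ \emph{remote}
from $a$ if $d(a,v)$ exceeds every distance from $R$ to $v$ by more than $6$. There are only
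$\Ot(n^{3/2})$ remote pairs, and if a diametral pair is not remote then the sample already
approximates the diameter. We have to find the remote pairs and then evaluate them.

In planar graphs such tasks are handled with Voronoi diagrams. Two paths that cross in a planar
graph share a vertex and can exchange their ends for free, which makes the diagrams planar.
In an intersection graph each exchange costs up to two hops. Voronoi cells can then cross, and
the errors add up if an argument exchanges paths repeatedly. Both of our tools use a parity
argument to reduce a global statement to a \emph{single} exchange.

\paragraph{Few hubs per vertex.}
Separators give each object a label of $\Ot(\sqrt n)$ \emph{hubs}, such that every pair has an
almost shortest walk through a common hub. Scanning a label is too slow to do for $n^{3/2}$
pairs. But we only need to confirm that distances are below thresholds which few pairs exceed.
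For this purpose we show that each object can keep just polylogarithmically many of its hubs
(Theorem~\ref{thm:cover}). The proof applies the van Kampen obstruction with the endpoints
switched: for two pairs $(u,t)$ and $(u',t')$, we look at a path from $u$ to $t'$ and a path
from $u'$ to $t$. If these paths meet, one of the two original pairs inherits a hub from them.

\paragraph{Locating remote objects by parity.}
On a polyhedral sphere, the cells of a farthest-site Voronoi diagram are
connected~\cite{AKOV03}. This suggests that the objects remote from $a$ should lie on one side of
any closed curve along which $a$ is no farther than the sample. We prove this, and we give a
formula for the side (Lemma~\ref{lem:side}). The formula matters because distances along the
curve may be tied everywhere and give no sense of direction. With it, each source descends a
separator hierarchy along a single branch, using $\Ot(\sqrt n)$ threshold tests on average.
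The hubs answer each test in polylogarithmic time.

\subsection{Additional Related Work}

\paragraph{Diameter.}
VC-dimension was brought to the diameter problem by Li and Parter~\cite{LP19} and by Ducoffe,
Habib, and Viennot~\cite{DHV22}, and it underlies the algorithms for intersection graphs
in~\cite{DKP24,CGL24,CCG25}. For Euclidean-weighted unit-disk graphs, a multiplicative
$(1+\eps)$-approximation takes near-linear time~\cite{CS19}. For unweighted planar graphs, an
$\Ot(n^{8/5})$ algorithm~\cite{FMW26} preceded that of Zheng and Prigan~\cite{ZP26}.

\paragraph{Tools we borrow.}
Distance labels with a small additive error, built from separators made of cliques or stars,
appear in~\cite{ABT24,BJL25,FKLL26}. Section~\ref{sec:hubs} is a variant of that construction.
Choosing hubs greedily goes back to Cohen, Halperin, Kaplan, and Zwick~\cite{CHKZ03}. Crossing
parities of paths in intersection graphs were used in~\cite{CGL24} to bound the VC-dimension.
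Forcing many crossings by routing a complete graph through an expander is the method of
Leighton~\cite{Lei84} and of Kolman and Matou\v{s}ek~\cite{KM04}. Our sampling follows Clarkson
and Shor~\cite{CS89}, and the descent through separators resembles the local search of
Llewellyn, Tovey, and Trick~\cite{LTT89}.

\section{A Planar Backbone and Its Hubs}

Throughout, an \emph{object} is a closed topological disk bounded by $O(1)$ algebraic arcs of
bounded degree. We assume general position, and that operations on $O(1)$ objects take constant
time. Let $G$ be the intersection graph of $V$ and $d$ its distance function. We assume that $G$
is connected, which one BFS can check.

\subsection{Walks and curves}

Fix a generic interior point $x(o)$ of each object $o$, called its \emph{anchor}. For adjacent
objects $o,o'$, fix a curve of constant complexity from $x(o)$ to $x(o')$ inside $o\cup o'$.
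Concatenating these gives the \emph{curve of a walk}. Each point of this curve lies in an object
of the walk. We write $|\lambda|$ for the length of a walk $\lambda$.

\begin{observation}\label{obs:swap}
Let $\lambda$ be a walk from $u$ to $g'$ and $\lambda'$ a walk from $u'$ to $g$. Suppose an object
of $\lambda$ intersects an object of $\lambda'$. Then there are walks from $u$ to $g$ and from
$u'$ to $g'$ of total length at most $|\lambda|+|\lambda'|+2$. Each consists of a prefix of one of
the given walks followed by a suffix of the other.
\end{observation}

For a curve $\gamma$ and a point $y\notin\gamma$, let $\ind(\gamma,y)\in\mathbb{Z}_2$ be the parity
of the number of crossings of $\gamma$ with the upward vertical ray from $y$. Degeneracies are
resolved by shifting the ray infinitesimally to the right. This quantity is additive in
$\gamma$. If $\gamma$ is closed, it is constant on each component of the complement of $\gamma$.

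\subsection{The backbone}

\begin{lemma}\label{lem:backbone}
In $\Ot(n)$ time we can compute the combinatorial structure of a connected plane multigraph $K$
with $\Ot(n)$ edges, whose open faces are called \emph{cells}, with the following properties.
\begin{enumerate}
\item Each cell has at most three sides. It is either disjoint from all objects or contained in
an object, its \emph{owner}. Each anchor lies in a known cell.
\item Each edge is split into two closed halves, one at each endpoint. Each half has a
\emph{guard}: an object that contains the endpoint and intersects every object meeting the half.
\item If $g_e,g'_e$ are the two guards of an edge $e$, then $\sum_e d(g_e,g'_e)=\Ot(n)$.
\item Given an edge $e$ and an object $o$, we can compute $\ind(e,x(o))$ in $\Ot(1)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the objects randomly as $o_1,\dots,o_n$. For each $i$, draw the part of the boundary of
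$o_i$ that is not covered by earlier objects. The crossings created by $o_i$ are vertices of the
union of $o_1,\dots,o_i$. By backwards analysis their expected number is $\Ot(1)$, so the drawing
has expected size $\Ot(n)$.

To compute it, recurse on the two halves of the order. Then use a plane sweep to clip the drawing
of the second half against the union of the first. Each crossing found is a vertex of the merged
drawing, so the expected time is $\Ot(n)$. Restarting slow runs gives this bound with high
probability.

On each face of the drawing, the first object containing a point is the same for all points, if
there is one. So each face is either \emph{covered} by one object or \emph{empty}. Split the arcs
into $x$-monotone pieces and add the vertical decomposition of each covered face. Call the result
$M$. Since the union of the objects is connected, every face of $M$ is an open disk on the sphere,
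and $M$ is connected. Every edge of $M$ lies in an object. We locate the anchors in $M$ by point
location.

While a face has more than three sides, group its sides into consecutive pairs, leaving at most
one over. Cut off each pair by a new chord. This ends after $O(\log n)$ rounds and defines $K$.
The \emph{trace} of a chord is the part of the facial walk of $M$ that it shortcuts. Each edge of
$M$ occurs in $O(\log n)$ traces. We imagine the chords drawn so close to their traces that the
triangles cut off are bounded and contain no anchor. The algorithm never needs this drawing.
Property~1 follows.

If an edge of $K$ belongs to $M$ or lies in a covered face, an object containing it serves as both
guards. A chord of an empty face meets objects only at its endpoints, and we take any object
containing the endpoint as the guard. This gives property~2. Consecutive edges of a trace lie in
intersecting objects, so $d(g_e,g'_e)$ is at most one more than the length of the trace of $e$.
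This gives property~3.

A chord and its trace enclose no anchor, so they have the same value of $\ind(\cdot,x(o))$. A trace
consists of noncrossing $x$-monotone arcs. A segment tree on such arcs is built in near-linear
time and counts the arcs above a point in $O(\log^2 n)$ time. The traces have total length
$\Ot(n)$, which gives property~4.
\end{proof}

For a set $Q$ of cells, let $\partial Q$ be the set of edges with exactly one side in $Q$.

\subsection{Hubs}\label{sec:hubs}

The dual of $K$ is planar and has maximum degree three. The planar separator theorem~\cite{LT79}
therefore gives, in $\Ot(n)$ time, a binary hierarchy of depth $O(\log n)$ with the following
properties. Each node $\nu$ has a set $P_\nu$ of cells. The root has all cells and a leaf has one.
The children of $\nu$ partition $P_\nu$ into parts of size at most $\frac34|P_\nu|$, with
$O(\sqrt{|P_\nu|})$ \emph{cut edges} between them. Every edge of $\partial P_\nu$ is a cut edge of an
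ancestor, so $|\partial P_\nu|=\Ot(\sqrt n)$.

Let $Z_\nu$ be the set of guards of the cut edges of $\nu$. For a leaf, let $Z_\nu$ consist of the
owner of its cell, if there is one. We define sets $O_\nu\subseteq V$ from the top down, starting
with $V$ at the root. Let $S_\nu$ be the set of objects of $O_\nu$ that intersect a member of
$Z_\nu$. Every other object of $O_\nu$ is passed to the child whose cells contain its anchor. At a
leaf we have $S_\nu=O_\nu$. These sets are found by brute force in $\Ot(n^{3/2})$ time.

A \emph{hub} is a pair $h=(\nu,z)$ with $z\in Z_\nu$. For each hub we compute a BFS tree from $z$ in
$G[O_\nu\cup\{z\}]$, and we write $d_h(u)$ for the depth of $u\in O_\nu$ in this tree. We set
$d_h(u)=\infty$ if $u\notin O_\nu$ or $u$ is not reached. The sets $O_\nu$ on one level are
disjoint, so this takes $\Ot(n^{3/2}+\sqrt n\,B(n))$ time.

The \emph{label} of $u$ consists of the hubs $(\nu,z)$ with $u\in O_\nu$. These nodes $\nu$ lie on one
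root path, so the label has size $\Ot(\sqrt n)$. The \emph{hub walk} from $u$ to $v$ through $h$ goes
up the tree to $z$ and down to $v$. Its length is $d_h(u)+d_h(v)$.

\begin{lemma}\label{lem:walk}
Let $\lambda$ be a walk from $u$ to $v$, and let $\nu$ be the deepest node such that $O_\nu$ contains
all objects of $\lambda$. Then $\lambda$ contains an object of $S_\nu$. Moreover, if $z\in Z_\nu$
intersects an object of $\lambda$, then $h=(\nu,z)$ satisfies $d_h(u)+d_h(v)\le|\lambda|+2$.
\end{lemma}

\begin{proof}
An object that meets a cut edge intersects one of its guards. By induction, the objects of $O_\mu$
are therefore disjoint from $\partial P_\mu$, for every node $\mu$. Two intersecting objects have a
connected union, so they cannot be passed to different children. If $\lambda$ avoided $S_\nu$, then
$\nu$ would not be a leaf and all of $\lambda$ would be passed to one child. This contradicts the
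choice of $\nu$. For the last claim, insert a detour to $z$ into $\lambda$.
\end{proof}

In particular, $\hat d(u,v)=\min_h\bigl(d_h(u)+d_h(v)\bigr)$ lies between $d(u,v)$ and $d(u,v)+2$, and
can be computed in $\Ot(\sqrt n)$ time.

\begin{lemma}\label{lem:ray}
After $\Ot(n^{3/2})$ preprocessing time, we can compute $\ind(\gamma,y)$ in $\Ot(1)$ time for the
curve $\gamma$ of any hub walk and any point $y\notin\gamma$.
\end{lemma}

\begin{proof}
Decompose each BFS tree into heavy paths, and each heavy path into dyadic subpaths. The subpaths
have total length $\Ot(n^{3/2})$, and a hub walk consists of $O(\log^2 n)$ of them and $O(\log n)$
single edges.

Each subpath is a shortest path in an induced subgraph of $G$. So the curves of its $i$th and
$j$th edges are disjoint when $|i-j|\ge3$. Its $x$-monotone pieces thus fall into $O(1)$ classes of
pairwise disjoint arcs. We store a segment tree for each class.
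\end{proof}

\section{Covering Pairs with Few Hubs}

We need to confirm statements such as ``$u$ is within distance $r$ of $g$, or within distance $r'$
of $g'$''. We represent such a statement by a point joined to $g$ and to $g'$.

\begin{definition}[Targets]\label{def:target}
A \emph{target} $t$ consists of a point $y_t$ and one or two \emph{gates}. A gate is a pair $(g,r)$
of an object and an integer, together with a curve from $x(g)$ to $y_t$, its \emph{tail}. A set
$\T$ of $\Ot(n)$ targets is \emph{admissible} if
\begin{enumerate}
\item every object that meets the tail of a gate $(g,r)$ intersects $g$, and
\item whenever tails of two different targets meet, the objects of their gates intersect.
\end{enumerate}
A pair $(u,t)\in V\times\T$ is \emph{near} if $d(u,g)\le r$ for some gate $(g,r)$ of $t$, and
\emph{far} otherwise. A hub $h$ \emph{covers} $(u,t)$ \emph{through} the gate $(g,r)$ if
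$d_h(u)+d_h(g)\le r+3$.
\end{definition}

The points and tails are used only in the analysis. Targets with a single gate $(g,r)$, whose point
and tail are just $x(g)$, always form an admissible set. We denote such a target by $(g,r)$.

Fix an admissible set $\T$, and let $F$ be the set of all far pairs. We view a set
$E\subseteq V\times\T$ as a bipartite graph. For a vertex $w\in V\cup\T$, let $m_E(w)$ be the largest
number of edges of $E$ at $w$ that a single hub covers.

\begin{theorem}\label{thm:cover}
There is a number $\Lambda=\log^{O(1)}n$ such that every $E\subseteq V\times\T$ with
$|E|\ge\Lambda|F|$ satisfies
\[
\sum_{w\in V\cup\T}m_E(w)\ \ge\ |E|/\Lambda .
\]
\end{theorem}

\subsection{Crossings with switched endpoints}

In this subsection, $\gamma(u,t)$ is an arbitrary curve from $x(u)$ to $y_t$, given for every
$(u,t)\in V\times\T$. Call two pairs $(u,t)$ and $(u',t')$ \emph{linked} if the switched curves
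$\gamma(u,t')$ and $\gamma(u',t)$ meet. This is always the case when $u=u'$ or $t=t'$.

We use two classical facts about generic drawings~\cite{vK33,Tut70}. Call two edges
\emph{independent} if they have no common endpoint.
\begin{itemize}
\item In every drawing of $K_5$, the total number of crossings between independent edges is odd.
\item The crossing parities of independent edges in any two drawings of a graph differ by a
sequence of \emph{moves}. A move takes an edge $e$ and a vertex $w\notin e$, and flips the parity of
$e$ with every edge at $w$ that is independent of $e$.
\end{itemize}

\begin{lemma}\label{lem:k5}
Let $u_1,\dots,u_5\in V$. For $i<j$, let $W_{ij}$ be a walk of positive length from $u_i$ to $u_j$ in
the complete bipartite graph $V\times\T$. Call two of these walks \emph{independent} if their index
pairs are disjoint. Then some two independent walks contain two linked edges, one on each.
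\end{lemma}

\begin{proof}
Suppose not. Then independent walks share no vertex. A small perturbation turns the curves into a
generic drawing of $V\times\T$ and keeps disjoint curves disjoint. For a generic drawing, let
\[
\Phi=\sum_{\{W,W'\}}\ \sum_{(u,t)\in W}\ \sum_{(u',t')\in W'}
\bigl|\gamma(u,t')\cap\gamma(u',t)\bigr| \pmod 2 .
\]
The outer sum is over the $15$ pairs of independent walks, and edges are counted with multiplicity.
For our drawing $\Phi=0$. We show that $\Phi=1$ for every generic drawing.

Consider the move given by an edge $(u,t')$ and a vertex $u'\in V$. It flips one term for each
choice of a walk $W'$, an occurrence of $(u',t')$ on $W'$, and an occurrence of an edge at $u$ on a
walk independent of $W'$. The three walks independent of $W'$ form a closed walk, which uses edges
at $u$ an even number of times. So $\Phi$ does not change. A move over a vertex of $\T$ is
symmetric. Hence $\Phi$ does not depend on the drawing.

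Now place $V$ and $\T$ on two parallel lines and draw the edges straight. For $u\ne u'$ and
$t\ne t'$, the edges $(u,t')$ and $(u',t)$ cross if and only if $(u,t)$ and $(u',t')$ do not. Thus
\[
\Phi=\sum_{\{W,W'\}}|W|\,|W'|+\sum_{\{W,W'\}}(\text{number of crossings of $W$ with $W'$})\pmod 2 .
\]
Each walk has both ends in $V$ and so has even length, which makes the first sum even. The ten walks
form a drawing of $K_5$ after a small perturbation, so the second sum is odd.
\end{proof}

The \emph{conductance} of a graph is the minimum, over all cuts, of the number of cut edges divided
by the smaller of the two degree sums. We identify a bipartite graph $C$ with its edge set.

\begin{lemma}\label{lem:expander}
Let $C\subseteq V\times\T$ be nonempty and have conductance $\Omega(1/\log n)$. Then at least
$\eta|C|^2$ ordered pairs of edges of $C$ are linked, where $\eta=\Omega(1/\log^6 n)$.
\end{lemma}

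\begin{proof}
Let $\pi(u)=\deg_C(u)/|C|$ for $u\in V$. Observe the simple random walk on $C$ at every second step.
By Cheeger's inequality~\cite{SJ89}, the resulting chain on $V$ has spectral gap $\Omega(1/\log^2 n)$,
and it has no negative eigenvalues. So there is an even $T=O(\log^3 n)$ such that a $T$-step walk
from any vertex of $C$ in $V$ ends at $u$ with probability at least $\pi(u)/2$.

Draw $u_1,\dots,u_5$ independently from $\pi$. Given these, let the $W_{ij}$ be independent $T$-step
walks from $u_i$, conditioned to end at $u_j$. Each outcome of $W_{ij}$ is at most twice as likely as
it is for an unconditioned walk started from $\pi$. Every step of that unconditioned walk is a
uniformly random edge of $C$. Walks with disjoint index pairs are independent random variables.

Let $q$ be the fraction of ordered pairs of edges that are linked. Lemma~\ref{lem:k5} and a union
bound give $1\le15\cdot4\cdot T^2q$.
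\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}

For each near pair $(u,t)$, fix a gate $(g,r)$ of $t$ and a walk $\lambda(u,t)$ from $u$ to $g$ of
length at most $r$. Let $\gamma(u,t)$ be the curve of this walk followed by the tail of the gate. For
far pairs, choose $\gamma(u,t)$ arbitrarily.

Each near pair gets a set $H(u,t)$ of $O(\log n)$ hubs. For each node $\nu$ with $u\in O_\nu$, take the
first object of $\lambda(u,t)$ in $S_\nu$, if there is one. Add a hub $(\nu,z)$ such that $z$ intersects
this object. For each node $\nu$ with $g\in O_\nu$, do the same with the last such object. For far
pairs let $H(u,t)=\varnothing$.

Let $e=(u,t)$ and $f=(u',t')$. We say that $f$ \emph{helps} $e$ if a hub of $H(u,t')\cup H(u',t)$ covers
$e$. We say that $e$ and $f$ are \emph{spoiled} if $(u,t')$ or $(u',t)$ is far.

\begin{lemma}\label{lem:help}
If $e$ and $f$ are linked and not spoiled, then one of them helps the other.
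\end{lemma}

\begin{proof}
If $u=u'$ or $t=t'$, then $e$ is one of the two switched pairs. So $e$ is near, and $H(e)$ contains a
hub covering $e$ by Lemma~\ref{lem:walk}.

Otherwise, let $\lambda(u,t')$ end at the gate $(g',r')$ of $t'$, and let $\lambda(u',t)$ end at the gate
$(g,r)$ of $t$. The two curves meet. By admissibility, an object of one walk intersects an object of
the other, even if the common point lies on a tail. Observation~\ref{obs:swap} gives walks from $u$
to $g$ and from $u'$ to $g'$ of total length at most $r+r'+2$. By symmetry, assume that the walk
$\lambda$ from $u$ to $g$ has length at most $r+1$.

Let $\nu$ be the node of Lemma~\ref{lem:walk} for $\lambda$. Then $u,g\in O_\nu$, and $\lambda$ contains an
object of $S_\nu$. Recall that $\lambda$ is a prefix of $\lambda(u,t')$ followed by a suffix of
$\lambda(u',t)$. So it contains the first object of $S_\nu$ on $\lambda(u,t')$ or the last object of
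$S_\nu$ on $\lambda(u',t)$. The corresponding hub $h\in H(u,t')\cup H(u',t)$ satisfies
$d_h(u)+d_h(g)\le r+3$.
\end{proof}

It remains to find expanders in $E$ in which few pairs are spoiled. We may assume $E\neq\varnothing$.
Let $L=1+\lfloor\log_2(n+|\T|)\rfloor$. Classify the edges of $E$ by the degrees of their two endpoints,
rounded down to powers of two. Some class has at least $|E|/L^2$ edges. Suppose its endpoints in $V$
have degrees in $[\alpha,2\alpha)$ and its endpoints in $\T$ have degrees in $[\alpha',2\alpha')$. Then it
touches at most $|E|/\alpha$ objects and at most $|E|/\alpha'$ targets.

Every graph with $m$ edges has vertex-disjoint subgraphs of conductance $\Omega(1/\log m)$ that
together contain half of its edges~\cite{KVV04}. Apply this to the chosen class, and call the
subgraphs \emph{clusters}. They contain at least $|E|/(2L^2)$ edges. For a cluster $C$, let $n_C$ and
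$t_C$ be its numbers of objects and targets. Let $F_C$ be the set of far pairs with both ends among
its vertices.

First, discard each cluster with $|C|<\alpha n_C/(8L^2)$ or $|C|<\alpha't_C/(8L^2)$. This removes at
most $|E|/(4L^2)$ edges. A remaining cluster has $n_C\ge|C|/t_C\ge\alpha'/(8L^2)$, and therefore
$\alpha\alpha'\le64L^4|C|$. Its number of spoiled ordered pairs of edges is at most
\[
2\cdot|F_C|\cdot2\alpha\cdot2\alpha'\ \le\ 512\,L^4\,|F_C|\,|C| .
\]

Second, discard each cluster with more than $\eta|C|^2/2$ spoiled ordered pairs. Such a cluster has
$|C|<1024L^4|F_C|/\eta$. If $\Lambda\ge2^{13}L^6/\eta$, this removes at most $|E|/(8L^2)$ edges. At least
$|E|/(8L^2)$ edges remain.

By Lemma~\ref{lem:expander}, a remaining cluster has at least $\eta|C|^2/2$ ordered pairs that are
linked and not spoiled. By Lemma~\ref{lem:help} and averaging, some edge $f=(u',t')$ helps at least
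$\eta|C|/4$ edges of $C$. Give each object $u$ of the cluster the hubs $H(u,t')$, and give each target
$t$ the hubs $H(u',t)$. Each vertex gets $O(\log n)$ hubs, and each helped edge is covered by a hub of
one of its endpoints. Hence the sum of $m_E(w)$ over the vertices of $C$ is $\Omega(\eta|C|/\log n)$.
Summing over the clusters proves the theorem. \qed

\subsection{Finding the hubs}

A \emph{selection} assigns $\Ot(1)$ hubs to each object and each target. It covers a pair $(u,t)$ if
a hub assigned to $u$ or to $t$ covers it. This can be tested in $\Ot(1)$ time.

\begin{lemma}\label{lem:select}
Let $\T$ be admissible, and let $F$ be its set of far pairs.
\begin{enumerate}
\item[(a)] Given a list $E_0\subseteq V\times\T$, in $\Ot(n^{3/2}+|E_0|)$ time we can find a selection
that leaves at most $\Lambda|F|$ pairs of $E_0$ uncovered.
\item[(b)] In $\Ot(n^{3/2})$ time we can find a selection that leaves $\Ot(|F|+n^{3/2})$ pairs of
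$V\times\T$ uncovered.
\end{enumerate}
\end{lemma}

\begin{proof}
We run $O(\Lambda\log n)$ rounds. Let $E$ be the set of uncovered pairs at the start of a round, and let
$E_w$ be the set of those at the vertex $w$. Each $w$ with $E_w\neq\varnothing$ draws
$s=O(\Lambda^2\log n)$ independent uniform samples from $E_w$. It is then assigned the hub that covers
the most samples. Only hubs in the label of $w$, or in the labels of its gates, need to be tried, so
this takes $\Ot(\sqrt n)$ time. By Hoeffding's inequality and a union bound, the chosen hub covers at
least $m_E(w)-|E_w|/(8\Lambda)$ pairs of $E_w$.

For (a) we store $E$ explicitly. Suppose $|E|\ge\Lambda|F|$. By Theorem~\ref{thm:cover}, the counts above
sum to at least $|E|/\Lambda-|E|/(4\Lambda)$. Each pair is counted at most twice, so the round covers at
least $|E|/(4\Lambda)$ new pairs. This proves (a).

For (b) we sample by rejection. Each vertex tests $\Ot(\sqrt n)$ random partners, and skips the round
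if it finds fewer than $s$ uncovered pairs. With high probability only vertices with $|E_w|<\sqrt n$
skip. This lowers the sum by at most $J=(n+|\T|)\sqrt n$. So the round still covers $|E|/(4\Lambda)$ new
pairs as long as $|E|\ge\Lambda(|F|+4J)$.
\end{proof}

For example, let $\Delta$ be the diameter and take the targets $(v,\Delta)$ for all $v\in V$. Then $F$ is
empty. So polylogarithmically many hubs per vertex connect all pairs by walks of length at most
$\Delta+3$.

\section{Locating Remote Objects by Parity}

Let $R$ consist of $\lceil\sqrt n\,\rceil$ objects drawn independently and uniformly from $V$. We run a
BFS in $G$ from each of them and set $\tau(v)=\max_{p\in R}d(p,v)$. An object $v$ is \emph{remote from}
$a$ if
\[
d(a,v)>\tau(v)+6 .
\]
The goal of this section is the following lemma.

\begin{lemma}\label{lem:locate}
In $\Ot(n^{3/2})$ additional time we can compute a set $X_a$ of cells for every $a\in V$, with
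$\sum_a|X_a|=\Ot(n^{3/2})$, such that $X_a$ contains every cell that meets an object remote from $a$.
\end{lemma}

\subsection{Certifying edges}

Let $e$ be an edge of $K$ with guards $g$ and $g'$. A \emph{certificate} for $(a,e)$ consists of an
object $p\in R$ and two hub walks from $a$: one to $g$ of length at most $d(p,g)+3$, and one to $g'$ of
length at most $d(p,g')+3$. It is essential that the same $p$ serves both guards.

\begin{lemma}\label{lem:test}
After $\Ot(n^{3/2})$ preprocessing time, there is a deterministic test that, given $(a,e)$, takes
$\Ot(1)$ time and either returns a certificate or declares $e$ \emph{open} for $a$. The total number of
pairs $(a,e)$ declared open is $\Ot(n^{3/2})$.
\end{lemma}

\begin{proof}
For each edge $e$, compute the coordinatewise maximal points of $\{(d(p,g),d(p,g')):p\in R\}$. List them
as $(r_1,r'_1),\dots,(r_k,r'_k)$, with $r_i$ increasing and $r'_i$ decreasing. Let $p_i\in R$ realize the
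$i$th point. The differences $r_i-r'_i$ are distinct integers of absolute value at most $d(g,g')$, so
$k\le2d(g,g')+1$.

Create targets $t_0,\dots,t_k$, where $t_i$ has the gates $(g,r_i)$ and $(g',r'_{i+1})$. The first gate
is omitted for $i=0$ and the second for $i=k$. By Lemma~\ref{lem:backbone}, there are $\Ot(n)$ targets
over all edges.

To make them admissible, give each target its own copy of $e$, with the same endpoints. Draw the copies
so that they meet each other only at endpoints. Since objects are compact, we can also draw them so
close to $e$ that any object meeting a half of a copy meets the corresponding half of $e$. The point of a
target is the midpoint of its copy. A tail runs inside the guard from its anchor to the endpoint, and
then along the half of the copy. The first condition of Definition~\ref{def:target} is the defining
property of a guard. If tails of different targets meet, the common point lies in one of the two guards.
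So the second condition follows from the first.

Every $p\in R$ is near every $t_i$. Indeed, its point is dominated by some $(r_j,r'_j)$. If $j\le i$ then
$d(p,g)\le r_i$, and otherwise $d(p,g')\le r'_{i+1}$. There are only $\Ot(n^3)$ choices of an edge and two
radii. By a union bound, each choice with no far object in $R$ has $O(\sqrt n\log n)$ far objects in $V$.
Thus $|F|=\Ot(n^{3/2})$. Lemma~\ref{lem:select}(b) gives a selection with $\Ot(n^{3/2})$ uncovered pairs.

The test for $(a,e)$ is a binary search over $t_0,\dots,t_k$. It declares $e$ open as soon as it probes an
uncovered pair $(a,t_i)$. The pair $(a,t_0)$ can only be covered through a second gate, and $(a,t_k)$ only
through a first gate. So if all probes are covered, the search finds an $i$ such that $(a,t_{i-1})$ is
covered through $(g',r'_i)$ and $(a,t_i)$ is covered through $(g,r_i)$. These two hub walks and $p_i$ form
a certificate. Different edges have different targets, so there are no more open pairs than uncovered
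pairs.
\end{proof}

\subsection{Choosing a side}

Fix $a\in V$ and a set $Q$ of cells. Suppose every $e\in\partial Q$ has a certificate for $a$, with sample
object $p_e$. Let $c$ be an endpoint of an edge of $\partial Q$. The certificates supply one walk for each
half-edge of $\partial Q$ at $c$. Let $\lambda_c$ be the shortest of them. Its last object contains $c$. Let
$\gamma_c$ be the curve of $\lambda_c$, extended to $c$ by an arc of constant complexity in that object. For
$e\in\partial Q$ with endpoints $c$ and $c'$, let $L_e$ be the closed curve formed by $\gamma_c$, $e$, and
$\gamma_{c'}$. Let $\sigma_\infty$ be the unbounded cell.

\begin{lemma}\label{lem:side}
If a cell $\sigma$ meets an object remote from $a$, then $x(p_e)\notin L_e$ for all $e\in\partial Q$, and
\begin{equation}\label{eq:side}
[\sigma\in Q]\ =\ [\sigma_\infty\in Q]+\sum_{e\in\partial Q}\ind\bigl(L_e,x(p_e)\bigr)\pmod 2 .
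\end{equation}
\end{lemma}

The right-hand side does not depend on $\sigma$. By Lemmas~\ref{lem:backbone} and~\ref{lem:ray}, it can be
evaluated in $\Ot(1)$ time per edge of $\partial Q$. If some $x(p_e)$ lies on $L_e$, then no object is remote
from $a$, and the computed value does not matter.

\begin{proof}
Let $v$ be remote from $a$, and let $y\in v\cap\sigma$. Fix $e\in\partial Q$ and write $p=p_e$. Take a shortest
walk $\mu$ from $p$ to $v$, and extend its curve inside $v$ to $y$. We claim that this curve is disjoint from
$L_e$.

Otherwise, for one of the halves of $e$, with endpoint $c$ and guard $g$, an object of $\mu$ meets that half or
meets $\gamma_c$. Both $g$ and the last object of $\lambda_c$ contain $c$. So we can append $g$ to $\lambda_c$ and
get a walk $\lambda$ from $a$ to $g$ of length at most $d(p,g)+4$. In either case an object of $\mu$ intersects
an object of $\lambda$. Observation~\ref{obs:swap} gives
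\[
d(a,v)+d(p,g)\ \le\ |\lambda|+|\mu|+2\ \le\ d(p,g)+d(p,v)+6 .
\]
Then $d(a,v)\le\tau(v)+6$, contrary to the choice of $v$. This proves the claim.

By the claim, $x(p_e)$ and $y$ lie in the same component of the complement of $L_e$. Hence
$\ind(L_e,x(p_e))=\ind(L_e,y)$. Now sum over $e\in\partial Q$. Every vertex has even degree in $\partial Q$, so the
curves $\gamma_c$ cancel. What remains is the parity of the number of crossings of $\partial Q$ with the ray
from $y$. This parity is $[\sigma\in Q]+[\sigma_\infty\in Q]$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:locate}}

Fix $a$, and call a cell \emph{relevant} if it meets an object remote from $a$. We maintain a node $\nu$ and a
set $X$ of cells such that every relevant cell lies in $P_\nu\cup X$. Initially $\nu$ is the root and $X$ is
empty. While $\nu$ has children $\nu'$ and $\nu''$, we do the following.

\begin{enumerate}
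\item Test every edge of $\partial P_{\nu'}$. For each open edge, add its incident cells to $X$, together with
all cells that can be reached from them by crossing open edges.
\item Let $Q=P_{\nu'}\setminus X$, and evaluate the right-hand side of~\eqref{eq:side}. Move to $\nu'$ if it is
$1$, and to $\nu''$ if it is $0$.
\end{enumerate}
At a leaf, we add its cell to $X$ and return $X_a=X$.

After the first step, no edge of $\partial X$ is open. An edge of $\partial Q$ outside $\partial X$ belongs to
$\partial P_{\nu'}$ and has no side in $X$, so it is not open either. Hence Lemma~\ref{lem:side} applies to $Q$.
If the value is $1$, all relevant cells lie in $Q\subseteq P_{\nu'}$. If it is $0$, none lies in $Q$, so all lie in
$P_{\nu''}\cup X$. The invariant is maintained, and $X_a$ contains all relevant cells.

Let $k_a$ be the number of edges that are open for $a$. Then $|X_a|\le2k_a+1$. Each iteration examines only
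$\partial P_{\nu'}$ and the sides of cells in $X$, so it takes $\Ot(\sqrt n+k_a)$ time. There are $O(\log n)$
iterations, and $\sum_ak_a=\Ot(n^{3/2})$ by Lemma~\ref{lem:test}. \qed

\section{\texttt{+}6-Approximation for Diameter}\label{sec:diameter}

We now prove Theorem~\ref{thm:general}. Let $\Delta$ be the diameter of $G$. The algorithm has four steps.

\begin{itemize}
\item \textsf{Step 1.~} Build the backbone, the hubs, and the data structure of Lemma~\ref{lem:ray}.

\item \textsf{Step 2.~} Draw the sample $R$, run a BFS from each of its objects, and let
$\tau^*=\max_v\tau(v)$.

\item \textsf{Step 3.~} Compute the sets $X_a$ of Lemma~\ref{lem:locate}. Let $E_0$ be the set of pairs $(a,o)$
such that $o$ owns a cell of $X_a$.

\item \textsf{Step 4.~} To \emph{try} an integer $D$, apply Lemma~\ref{lem:select}(a) to $E_0$, with the target
$(o,D)$ for each owner $o$. The trial \emph{succeeds} if all of $E_0$ is covered. Regard $-1$ as a failure and
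$n$ as a success. Use binary search to find a value $D$ such that $D$ succeeds and $D-1$ fails. Return
$\max\{\tau^*,D\}+6$.
\end{itemize}

\paragraph{Correctness.}
Clearly $\tau^*\le\Delta$. In a trial with a value of at least $\Delta$ there are no far pairs, so the trial
succeeds. Since $D-1$ fails, we have $D\le\Delta$. Thus the output is at most $\Delta+6$.

For the other direction, let $d(a,v)=\Delta$. If $v$ is not remote from $a$, then $\Delta\le\tau^*+6$. Otherwise the
cell containing $x(v)$ belongs to $X_a$. Its owner $o$ intersects $v$, and $(a,o)\in E_0$. Since $D$ succeeds,
$d(a,o)\le D+3$, and so $\Delta\le D+4$. In both cases the output is at least $\Delta$.

\paragraph{Running time.}
Steps 1 and 2 take $\Ot(n^{3/2}+\sqrt n\,B(n))$ time. Step 3 takes $\Ot(n^{3/2})$ time and gives
$|E_0|=\Ot(n^{3/2})$. Step 4 makes $O(\log n)$ trials, each in $\Ot(n^{3/2})$ time. This proves
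Theorem~\ref{thm:general}, and with it Theorem~\ref{thm:disks}.

\section{Extension to All Eccentricities}

We prove Theorem~\ref{thm:ecc}. Every object intersects the owner of the cell containing its anchor, so their
eccentricities differ by at most $1$. It therefore suffices to treat owners.

Run Steps 1--3 of Section~\ref{sec:diameter}. We maintain a lower bound $b(o)\le\ecc(o)$ for each owner, an
integer $c\ge6$, and a list $E$ that contains every pair $(a,o)$ with $d(a,o)>b(o)+c$. Each owner meets a cell it
owns. So by Lemma~\ref{lem:locate} we can start with $b(o)=\tau(o)$, $c=6$, and $E=E_0$. A \emph{stage} has two steps.

\begin{itemize}
\item \textsf{Step 1.~} For each owner $o$, draw $O(n^\eps\Lambda\log n)$ uniform samples from its pairs in $E$, if
it has any. For each sampled pair $(a,o)$, replace $b(o)$ by $\max\{b(o),\hat d(a,o)-2\}$.

\item \textsf{Step 2.~} Apply Lemma~\ref{lem:select}(a) to $E$, with the targets $(o,b(o)+c)$. Delete the covered
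pairs from $E$, and increase $c$ by $3$.
\end{itemize}

\paragraph{Analysis.}
Both steps preserve the invariants. After Step 1, at most a $1/(n^\eps\Lambda)$ fraction of the pairs of $o$ in $E$
have an estimate $\hat d$ larger than all sampled estimates. Every pair that is far in Step 2 belongs to $E$ and
satisfies $\hat d(a,o)\ge d(a,o)>b(o)+2$, so it is one of these pairs. Hence $|F|\le|E|/(n^\eps\Lambda)$, and Step 2
shrinks $E$ by a factor of at least $n^\eps$.

After $\lfloor2/\eps\rfloor+1$ stages, $E$ is empty. Then $b(o)\le\ecc(o)\le b(o)+c$ with $c=O(1/\eps)$. Each stage
evaluates $\hat d$ on $\Ot(n^{1+\eps})$ pairs, and so takes $\Ot(n^{3/2+\eps})$ time. \qed

\section{Open Problems}

The main remaining question is whether the exact diameter of a unit-disk graph can be computed in
$\Ot(n^{3/2})$ time. Our error of $6$ has three sources: $3$ from covering by hubs, $2$ from the exchange in
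Lemma~\ref{lem:side}, and $1$ from changing guards at a vertex of the backbone. The sharper crossing lemma for
pseudo-disks in~\cite{CGL24} may lower the constant. An exact algorithm seems to need a new idea, because a source
can be tied with the sample on a large part of the graph. We also do not know whether all eccentricities can be
approximated within an absolute constant in $\Ot(n^{3/2})$ time.

\end{document}
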